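\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Xs}{X^{\mathrm{sp}}}
\newcommand{\Xg}{X^{\mathrm{gr}}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[The Jackson--Bernstein theorem from first order estimates]
{Noncommutative Approximation:\\ The Jackson--Bernstein Theorem\\
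from First Order Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Klotz proved that the H\"older--Zygmund spaces of a
Banach algebra with a bounded automorphism group are the approximation
spaces defined by its bandlimited elements. We give a short,
self-contained proof for all orders of smoothness and any number of
parameters. It uses one convolution operator and iterates a first order
inequality for the remainder. Finitely many iterations give the direct
theorem. Infinitely many iterations replace the theory of entire
functions in the inverse theorem.

The consequences for inverse-closed subalgebras and for the off-diagonal
decay of matrices are derived at the end.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function can be read off from the speed at which it
is approximated. The model is the theorem of Jackson, Bernstein, and
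Zygmund~\cite{DL,Zyg}: for $r>0$ a continuous periodic function $f$
satisfies
\[
 \inf\{\norm{f-p}_\infty : p \text{ a trigonometric polynomial of degree }
 \le N\}=O(N^{-r})
\]
exactly when it lies in the H\"older--Zygmund class of order $r$.
Gr\"ochenig and Klotz carried this statement over to Banach algebras. An
automorphism group takes the place of the translations, and bandlimited
elements take the place of the trigonometric polynomials. For infinite
matrices the result identifies smoothness with approximability by banded
matrices. Their main theorem \cite[Theorem~5.9]{GK} is the following
(see Section~\ref{sec:res} for the definitions).

\begin{thm}\label{thm:intro}
Let $\mA$ be a Banach algebra with a uniformly bounded $d$-parameter
automorphism group, and let $r>0$. An element of $\mA$ belongs to the
H\"older--Zygmund space $\Lambda_r(\mA)$ if and only if its distance to
the $\sigma$-bandlimited elements is $O(\sigma^{-r})$.
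\end{thm}

How much analysis does this theorem require? The proof in~\cite{GK} uses
the Paley--Wiener--Schwartz theorem, Bernstein's inequality for entire
functions, and Taylor's formula for kernels with vanishing moments. For
integer $r$ it refers to the scalar literature. Klotz~\cite{Klotz}
extended the result to Besov spaces. The standard route in such settings
is that of Nikol'ski\u{\i}~\cite[Ch.~5]{Nik}, which is carried out for
commuting groups in~\cite{Pes22}. Its direct half integrates differences
of high order against a bandlimited kernel. Its inverse half needs a
second, independent input, the Bernstein inequality. This is taken from
the theory of entire functions~\cite{Pes13}, or from the spectral
subspaces of Lyubich and Matsaev, as in the one-parameter theory of
Grushka and Torba~\cite{GT,Torba}.

We obtain both halves from one inequality. Let $P_\sigma$ be a smooth
de la Vall\'ee Poussin mean, put $Q_\sigma=I-P_\sigma$, and let
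$\delta_1,\dots,\delta_d$ be the generators of the group. Since
$Q_\sigma=Q_{\sigma/2}Q_\sigma$, the mean value theorem gives
\begin{equation}\label{eq:intro}
 \norm{Q_\sigma a}\le \frac K\sigma\,\max_j\norm{Q_\sigma\delta_j a}.
\end{equation}
The operator $Q_\sigma$ appears on both sides, so the inequality can be
iterated. Finitely many steps reduce the direct theorem to the range
$0<r\le1$, where it is immediate. Infinitely many steps show that
$P_\sigma$ fixes the elements of small bandwidth, and then Bernstein's
inequality follows by differentiating the kernel. The proof needs no
complex analysis, no Taylor expansion, no differences beyond those in the
definition of $\Lambda_r(\mA)$, and no scalar approximation theorem.
Integer values of $r$ are not a separate case.

The individual tools are classical. Inequality~\eqref{eq:intro} is a
form of Bohr's inequality~\cite{Bohr}, and inequalities of this type are
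combined with de la Vall\'ee Poussin means in~\cite{FKS} to estimate
Jackson constants. Differentiating a reproducing kernel is a familiar way
to Bernstein's inequality, used for groups in~\cite{Torba}. Real-variable
proofs of Paley--Wiener theorems were given in~\cite{Bang,AdJ}. The final
dyadic summation is due to Bernstein and Zygmund, and we do not shorten
it. Our simplification is that \eqref{eq:intro} does the work of both the
higher order Jackson construction and the function theory.

Section~\ref{sec:res} contains the definitions and
Section~\ref{sec:main} the complete proof. Section~\ref{sec:ic}, which is
not needed for the main theorem, treats inverses and matrices.

\section{Resources}\label{sec:res}

\subsection{Notation}
We write $\abs t$ for the $1$-norm on $\Rd$, $D_j$ for partial
derivatives, and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ for the
Fourier transform, extended to tempered distributions. Throughout, $\mA$
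is a complex unital Banach algebra, and $(\psi_t)_{t\in\Rd}$ is a group
of automorphisms of $\mA$ with $M=\sup_t\norm{\psi_t}<\infty$. The group
need not be strongly continuous. Its differences and generators are
\[
 \Delta_t=\psi_t-I,\qquad \delta_ja=\lim_{h\to0}h^{-1}\Delta_{he_j}a .
\]

\subsection{Smoothness in Banach Algebras}
The elements $a$ with a continuous orbit $t\mapsto\psi_ta$ form a closed
subspace $C(\mA)$. The space $C^k(\mA)$ consists of the elements to which
any $k$ generators can be applied within $C(\mA)$. Since
$D_j(\psi_ta)=\psi_t\delta_ja$, these are the elements whose orbit is $k$
times continuously differentiable. Ordinary calculus therefore applies.
In particular, the generators commute on $C^2(\mA)$, and the mean value
inequality reads
\begin{equation}\label{eq:mv}
 \norm{\Delta_ta}\le M\abs t\,\max_j\norm{\delta_ja},\qquad a\in C^1(\mA).
\end{equation}
For a Schwartz function $f$ and $a\in C(\mA)$ let
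$f*a=\int f(s)\,\psi_{-s}a\,ds$. The orbit of $f*a$ is the convolution
of $f$ with the orbit of $a$. Hence $a\mapsto f*a$ commutes with $\psi_t$
and $\delta_j$, and
\begin{equation}\label{eq:conv}
\begin{gathered}
 \norm{f*a}\le M\norm f_1\norm a,\\
 \delta_j(f*a)=(D_jf)*a,\qquad f*(g*a)=(f*g)*a .
\end{gathered}
\end{equation}

\begin{defn}
Write $r=k+\eta$ with $k\in\mathbb N_0$ and $0<\eta\le1$, and put
$\abs a_{\eta}=\sup_{t\ne0}\abs t^{-\eta}\norm{\Delta_t^2a}$. The
\emph{H\"older--Zygmund space} $\Lambda_r(\mA)$ is the set of
$a\in C^k(\mA)$ with
\[
 \norm a_{\Lambda_r}=\max_{\abs\alpha\le k}\norm{\delta^\alpha a}
 +\max_{\abs\alpha=k}\abs{\delta^\alpha a}_{\eta}<\infty .
\]
\end{defn}

\subsection{Bandlimited Elements and Approximation Spaces}
Bandwidth is described in two ways in~\cite{GK}, by the growth of the
derivatives and by the spectrum. For $a'$ in the dual space $\mA'$ let
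$G_{a',a}(t)=\langle a',\psi_ta\rangle$, and for $\sigma>0$ set
\begin{align*}
 \Xg_\sigma&=\bigl\{a\in C^\infty(\mA):
   \sup\nolimits_\alpha\,(2\pi\sigma)^{-\abs\alpha}
   \norm{\delta^\alpha a}<\infty\bigr\},\\
 \Xs_\sigma&=\bigl\{a\in C(\mA):
   \supp\widehat{G_{a',a}}\subseteq[-\sigma,\sigma]^d
   \text{ for all }a'\in\mA'\bigr\}.
\end{align*}
These subspaces coincide \cite[Proposition~5.4]{GK}. We do not use this
fact, but prove the theorem for both families.

\begin{defn}
Let $(X_\sigma)$ be one of the two families, with $X_0=\{0\}$, and let
$E_\sigma(a)=\inf_{b\in X_\sigma}\norm{a-b}$. The \emph{approximation
space} $\mE^\infty_r(\mA)$ is the set of $a\in\mA$ with
\[
 \norm a_{\mE^\infty_r}=\sup_{\sigma\ge0}\,(1+\sigma)^rE_\sigma(a)<\infty .
\]
\end{defn}

Since $E_\sigma(a)\le E_0(a)=\norm a$, this norm is equivalent to
$\norm a+\sup_{\sigma>0}\sigma^rE_\sigma(a)$.

\section{Smoothness and Approximation with a Single Kernel}\label{sec:main}

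Here is the precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
For every $r>0$ and for either description of bandwidth,
\[
 \Lambda_r(\mA)=\mE^\infty_r(\mA).
\]
The norms are equivalent, with constants that depend only on $d$, $r$,
and $M$.
\end{thm}

\subsection{The Kernel and Its Estimates}
Fix an even Schwartz function $\kappa$ such that $\hat\kappa$ equals $1$
on $[-\frac12,\frac12]^d$ and is supported in $[-1,1]^d$. Put
$\kappa_\sigma(x)=\sigma^d\kappa(\sigma x)$, and define on $C(\mA)$
\[
 P_\sigma a=\kappa_\sigma*a,\qquad Q_\sigma=I-P_\sigma .
\]
These operators commute. Because $\hat\kappa_\sigma=1$ on the support of
$\hat\kappa_{\sigma/2}$, we have
\begin{equation}\label{eq:nest}
 P_\sigma P_{\sigma/2}=P_{\sigma/2},\qquad\text{or equivalently}\qquad
 Q_{\sigma/2}Q_\sigma=Q_\sigma .
\end{equation}
Because $\kappa$ is even and has integral $1$, we also have
\begin{equation}\label{eq:avg}
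 Q_\sigma a=-\int\kappa(u)\,\Delta_{u/\sigma}a\,du
 =-\frac12\int\kappa(u)\,\psi_{-u/\sigma}\Delta^2_{u/\sigma}a\,du .
\end{equation}
Set $K=2M\int(1+\abs u)\abs{\kappa(u)}\,du+M\max_j\norm{D_j\kappa}_1$.
Then $K\ge2$ and $\norm{Q_\sigma}\le K$.

\begin{prop}\label{prop:est}
Let $\sigma>0$ and $a\in C(\mA)$.
\begin{enumerate}
\item[(i)] If $P_\sigma a=a$, then $a\in C^\infty(\mA)$ and
 $\norm{\delta^\alpha a}\le(K\sigma)^{\abs\alpha}\norm a$ for all $\alpha$.
\item[(ii)] If $a\in C^n(\mA)$, then
 $\norm{Q_\sigma a}\le(K/\sigma)^n\max_{\abs\alpha=n}
 \norm{Q_\sigma\delta^\alpha a}$.
\item[(iii)] If $0<\eta\le1$, then
 $\norm{Q_\sigma a}\le K\sigma^{-\eta}\abs a_{\eta}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:conv}, $\delta_ja=(D_j\kappa_\sigma)*a$ exists and has
norm at most $K\sigma\norm a$. It is again fixed by $P_\sigma$, so the
estimate can be iterated.

(ii) By \eqref{eq:nest}, \eqref{eq:avg}, and \eqref{eq:mv},
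\[
 \norm{Q_\sigma a}=\norm{Q_{\sigma/2}Q_\sigma a}
 \le\int\abs{\kappa(u)}\,\norm{\Delta_{2u/\sigma}Q_\sigma a}\,du
 \le\frac K\sigma\,\max_j\norm{Q_\sigma\delta_ja}.
\]
Apply this $n$ times.

(iii) Take norms in the last integral of \eqref{eq:avg}, and use
$\abs u^\eta\le1+\abs u$.
\end{proof}

\subsection{Reproduction of Bandlimited Elements}
The next lemma is all that we need to know about bandwidth.

\begin{lem}\label{lem:band}
Let $c=7K$ and $\sigma>0$. Then $P_\sigma a\in X_{c\sigma}$ for
$a\in C(\mA)$, and $P_{c\sigma}b=b$ for $b\in X_\sigma$.
\end{lem}

\begin{proof}
Consider first $\Xg_\sigma$. The element $P_\sigma a$ is fixed by
$P_{2\sigma}$, so it lies in $\Xg_{c\sigma}$ by
Proposition~\ref{prop:est}(i). If
$\norm{\delta^\alpha b}\le C_b(2\pi\sigma)^{\abs\alpha}$ for all
$\alpha$, then Proposition~\ref{prop:est}(ii) gives
\[
 \norm{Q_{c\sigma}b}\le(7\sigma)^{-n}KC_b(2\pi\sigma)^n\longrightarrow0
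 \qquad(n\to\infty).
\]

For $\Xs_\sigma$ note that $G_{a',P_\sigma a}=\kappa_\sigma*G_{a',a}$.
The first claim holds because $\hat\kappa_\sigma$ is supported in
$[-\sigma,\sigma]^d$. Since $\hat\kappa_{c\sigma}=1$ near this cube, we
have $G_{a',P_{c\sigma}b}=G_{a',b}$ for all $a'$, and evaluation at $t=0$
gives the second claim.
\end{proof}

\subsection{The Direct and the Inverse Theorem}
In this subsection $r=k+\eta$ with $0<\eta\le1$, and $C$ denotes
constants that depend only on $d$, $r$, and $M$.

\begin{prop}\label{prop:direct}
If $a\in\Lambda_r(\mA)$, then
$\norm a_{\mE^\infty_r}\le C\norm a_{\Lambda_r}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:band} and Proposition~\ref{prop:est}(ii), (iii), we
have for all $\sigma>0$
\[
 E_{c\sigma}(a)\le\norm{Q_\sigma a}
 \le(K/\sigma)^k\max_{\abs\alpha=k}\norm{Q_\sigma\delta^\alpha a}
 \le K^{k+1}\sigma^{-r}\norm a_{\Lambda_r}. \qedhere
\]
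\end{proof}

\begin{prop}\label{prop:inverse}
If $a\in\mE^\infty_r(\mA)$, then $a\in\Lambda_r(\mA)$ and
$\norm a_{\Lambda_r}\le C\norm a_{\mE^\infty_r}$.
\end{prop}

\begin{proof}
Assume that $\norm a_{\mE^\infty_r}=1$. For $n\ge0$ choose
$a_n\in X_{2^n}$ with $\norm{a-a_n}\le2^{-nr}$, and put $b_0=a_0$ and
$b_n=a_n-a_{n-1}$. Then $a=\sum_{n\ge0}b_n$, where $b_n\in X_{2^n}$ and
$\norm{b_n}\le C2^{-nr}$. Lemma~\ref{lem:band} and
Proposition~\ref{prop:est}(i) yield
\begin{equation}\label{eq:blocks}
 \norm{\delta^\alpha b_n}\le C\,2^{n(\abs\alpha-r)},
 \qquad\abs\alpha\le k+2 .
\end{equation}
For $\abs\alpha\le k$ these bounds are summable, so the series of orbits
may be differentiated term by term. Thus $a\in C^k(\mA)$,
$\delta^\alpha a=\sum_n\delta^\alpha b_n$, and
$\norm{\delta^\alpha a}\le C$.

Now let $\abs\alpha=k$ and $t\ne0$. We estimate
$\Delta_t^2\delta^\alpha b_n$ by \eqref{eq:blocks}, after applying
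\eqref{eq:mv} twice if $2^n\abs t\le1$, and after using
$\norm{\Delta_t}\le M+1$ otherwise. This gives
\[
 \norm{\Delta_t^2\delta^\alpha a}
 \le C\abs t^2\sum_{2^n\abs t\le1}2^{n(2-\eta)}
   +C\sum_{2^n\abs t>1}2^{-n\eta}\le C\abs t^\eta ,
\]
since both sums are geometric and $0<\eta<2$.
\end{proof}

Theorem~\ref{thm:main} is the conjunction of
Propositions~\ref{prop:direct} and~\ref{prop:inverse}.

\begin{rems}
(1) The multiplication in $\mA$ was not used. The proof is valid for a
uniformly bounded group of operators on any complex Banach space.

(2) The rate $\sigma^{-r}$ is attained by the linear method $P_\sigma$,
which does not depend on $r$.
\end{rems}

\section{Inverse-Closedness and Off-Diagonal Decay}\label{sec:ic}

We now bring in the multiplication and recover
\cite[Theorem~3.21]{GK}. The argument works with approximation errors, in
the spirit of~\cite{AL}, and uses Newton's iteration for the inverse. In
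this section $X_\sigma=\Xg_\sigma$.

\begin{cor}\label{cor:ic}
The space $\Lambda_r(\mA)=\mE^\infty_r(\mA)$ is a subalgebra of $\mA$.
If one of its elements is invertible in $\mA$, then the inverse also
belongs to $\Lambda_r(\mA)$.
\end{cor}

\begin{proof}
The Leibniz rule gives $X_\sigma X_\tau\subseteq X_{\sigma+\tau}$. Hence
$E_{2\sigma}(ab)\le\norm aE_\sigma(b)+2\norm bE_\sigma(a)$, which proves
the first claim.

Let $a\in\Lambda_r(\mA)$ and $x=a^{-1}\in\mA$. From
$\Delta_tx=-\psi_t(x)\Delta_t(a)\,x$ we see that $x\in C(\mA)$. Therefore
$E_{c\sigma}(x)\le\norm{Q_\sigma x}\to0$ as $\sigma\to\infty$, by
dominated convergence in \eqref{eq:avg}. For $y,z\in X_\sigma$ we have
$2y-yzy\in X_{3\sigma}$ and
\[
 x-(2y-yzy)=(x-y)a(x-y)+y(z-a)y .
\]
Letting $y$ and $z$ run through minimizing sequences for $E_\sigma(x)$
and $E_\sigma(a)$, we obtain
\[
 E_{3\sigma}(x)\le\norm aE_\sigma(x)^2+4\norm x^2E_\sigma(a).
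\]
Choose $\tau>0$ with $3^r\norm aE_\tau(x)\le\frac12$. The numbers
$e_n=3^{nr}E_{3^n\tau}(x)$ then satisfy $e_{n+1}\le\frac12e_n+C'$ with
$C'$ independent of $n$, so they are bounded. As $E_\sigma(x)$ is
nonincreasing in $\sigma$, it follows that $x\in\mE^\infty_r(\mA)$.
\end{proof}

For a matrix $A$ over $\Zd$ let $d_m(A)=\sup_p\abs{A(p,p-m)}$. The
matrices with $\sum_md_m(A)<\infty$ form a Banach algebra $\mC_0$ under
this norm. We use the known fact that a matrix in $\mC_0$ that is
invertible on $\ell^2(\Zd)$ has its inverse in $\mC_0$ \cite{Bas}. We say
that $A$ has bandwidth $N$ if $d_m(A)=0$ for $\abs m_\infty>N$.

\begin{cor}\label{cor:mat}
Let $A$ be bounded and invertible on $\ell^2(\Zd)$, and let $r>0$. Each
of the following properties passes from $A$ to $A^{-1}$.
\begin{enumerate}
\item[(i)] The distance in operator norm from $A$ to the matrices of
 bandwidth $N$ is $O(N^{-r})$.
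\item[(ii)] $\sum_{\abs m_\infty>N}d_m(A)=O(N^{-r})$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $(\psi_tA)(p,q)=e^{2\pi i(p-q)\cdot t}A(p,q)$ acts
isometrically on $\mB(\ell^2(\Zd))$ and on $\mC_0$. In both algebras
$X_N$ consists of the elements of bandwidth $N$. Indeed, such an element
is a finite sum of side diagonals, and each of these is an eigenvector of
the group and lies in $X_N$. Conversely, $\delta_j^n$ multiplies $A(p,q)$
by $(2\pi i(p_j-q_j))^n$, so the growth condition forces $A(p,q)=0$ when
$\abs{p_j-q_j}>N$. Thus (i) says that
$A\in\mE^\infty_r(\mB(\ell^2(\Zd)))$, and (ii) says that
$A\in\mE^\infty_r(\mC_0)$. Apply Corollary~\ref{cor:ic}, in case (ii)
together with the fact that $A^{-1}\in\mC_0$.
\end{proof}

Part (i) contains \cite[Theorem~1.2]{GK}. Splitting the sum in (ii) into
dyadic blocks gives \cite[Theorem~1.3]{GK}.

\end{document}
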